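\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem*{remark}{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gc}{G_{\mathbb C}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\begin{center}
{\bf Sharp Distance Estimates for Degenerations of Mixed Hodge Structure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .5cm

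\section{Introduction}

The purpose of this paper is to find the best possible exponents in the
Nilpotent Orbit Theorem for variations of graded-polarized mixed Hodge structure
$$ \V\to\Delta^{*r} $$
with unipotent monodromy, and to remove from that theorem the hypothesis that
the relative weight filtration exists. Write $F(z)$ for the lifted period map,
$\theta(z)$ for its nilpotent orbit, and $d$ for the distance defined by the
mixed Hodge metric. Put $y_j=\operatorname{Im}z_j$ and $y_*=\max_j y_j$.

For admissible variations in one variable, Pearlstein \cite{P2} extended
Schmid's theorem \cite{Schmid} by proving
$$ d(F(z),\theta(z))\le K\,y^{(c+L-1)/2}e^{-2\pi y}. $$
Here $L$ is the length of the weight filtration, and $c$ is the highest weight
of the limiting mixed Hodge structure on the tangent space at $F_\infty$. In
several variables, Hayama and Pearlstein \cite{HP} obtained the bound
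$K(y_1\cdots y_r)^b\sum_j e^{-2\pi y_j}$ for some $b$. For pure variations there
is the stronger bound $K\sum_j y_j^{b}e^{-2\pi y_j}$ of Deligne \cite{CKS}; for
complex pure variations see \cite{SS,Deng}. Versions of Deligne's bound are
proved in \cite{HP} for unipotent variations and for a twisted metric. It is
also observed there that, for the mixed Hodge metric itself, a distortion coming
from the weight filtration seems to stand in the way.

We show that this distortion is controlled by the {\it Hodge} filtration. Let
$n\ge1$ be the level of $\V$, that is, the difference between the largest and
the smallest $p$ with $\Gr_F^p\ne0$. For admissible variations in one variable
we prove
$$ d(F(z),\theta(z))\le K\,y^{(n-1)/2}e^{-2\pi y}, $$
whatever the weight filtration. The exponent of \cite{P2} can be as large as
$(3n-1)/2$. In any number of variables we prove
\begin{equation}\label{intro1}
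 d(F(z),\theta(z))\le K\sum_{j=1}^r\Bigl(\frac{y_*}{y_j}\Bigr)^{\lambda/2}
 y_j^{(n-1)/2}e^{-2\pi y_j},\qquad
 \lambda=\min\bigl(n-1,\ \max(L-2,0)\bigr).
\end{equation}
Both exponents are optimal for every possible pair $(n,L)$. When $n=1$ or
$L\le2$, this is Deligne's bound for the untwisted metric.

If we assume only that the limiting Hodge filtration exists, we still obtain
\begin{equation}\label{intro2}
 d(F(z),\theta(z))\le K\,y_*^{\,n(n+1)}\sum_{j=1}^r e^{-2\pi y_j}.
\end{equation}
The exponent $n(n+1)$ is optimal, and we also find the optimal exponent for each
prescribed range of weights. Thus the effect of the relative weight filtration
is to make the exponent linear rather than quadratic in $n$. In one variable,
the remaining hypothesis is necessary.

The paper is arranged as follows. In \S2 we collect the results that we quote,
and note that the mixed Hodge metric is a rational function whose denominator
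depends only on $\Gr^W$.

In \S3 we estimate tangent vectors along a one-variable nilpotent orbit. As in
\cite{Schmid,P2}, we rescale by a grading of the limit. The gain comes from
using a grading of the Hodge filtration in place of a grading of the weight
filtration. Norm estimates for the mixed Hodge metric were proved for special
types of variations in \cite{P3,PP}, and for a twisted metric in \cite{KNU}.
Pearlstein and Peters \cite{PP} showed that the estimates of the pure case fail
in general.

In \S4 we prove \eqref{intro1} and \eqref{intro2} (Theorem \ref{main}). The
passage from one to several variables is made by counting degrees of
polynomials.

In \S5 we give the exact form of the asymptotics in one variable (Theorem
\ref{exact}), and construct variations which attain our bounds (Theorem
\ref{sharp}).

\section{Preliminary Remarks}

We use the classifying spaces of \cite{P1,P2}. Fix $V=V_\R\otimes\C$, a weight
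filtration $W$, forms $S_w$ on $\Gr^W_w$, and Hodge numbers $h^{p,q}$. Let $\Gc$
be the group of automorphisms of $V$ which preserve $W$ and the forms $S_w$,
with Lie algebra $\fg$ and real points $G_\R$. The classifying space $\M$ is
open in the variety $\check\M$ of filtrations which induce on each $\Gr^W_w$ a
filtration of the prescribed dimensions satisfying the first bilinear relation.
The group $\Gc$ acts transitively on $\check\M$. We call $X\in\fg$
{\it horizontal at $F$} if $XF^p\subseteq F^{p-1}$ for all $p$.

If the level $n$ is zero then $\M$ is a point, so we assume $n\ge1$. After a
Tate twist, $h^{p,q}=0$ unless $0\le p,q\le n$. The lowest and highest weights
then satisfy $0\le w_-\le n\le w_+\le2n$, and $L=w_+-w_-+1$. Define $\lambda$ as
in \eqref{intro1}, and put
\begin{equation}\label{beta}
 \beta=\tfrac12\min(n-1,\,2n+1-L)+\sum_{w=w_-+1}^{w_+}\min(w,\,2n+1-w).
\end{equation}
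Enlarging $[w_-,w_+]$ by one step adds at least $1$ to the sum and removes at
most $\frac12$ from the first term. Hence $\beta$ increases with the interval.
Its largest value is $n(n+1)$, attained for $[0,2n]$.

Throughout, $|\cdot|$ is a fixed norm, and $f\asymp g$ means that $f/g$ lies
between two positive constants.

\medskip
Let $\Omega\subseteq\check\M\times\check\M$ be the Zariski open set of pairs
$(F,F')$ such that $F^p$ and $F'^{\,w-p+1}$ induce complementary subspaces of
$\Gr^W_w$ for all $p,w$. For such a pair, and $w=p+q$, put
\begin{equation}\label{deligne}
 I^{p,q}=F^p\cap\Bigl(F'^{\,q}\cap W_w+\sum_{j\ge2}F'^{\,q-j+1}\cap W_{w-j}\Bigr).
\end{equation}
These spaces form a bigrading of $V$ which splits $F$ and $W$
\cite[1.2.11]{De}. Let $\pi^{p,q}$ be its projectors. For a mixed Hodge structure
one takes $F'=\bar F$. The bigrading is then compatible with morphisms, duals
and tensor products, and \cite{CKS}
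\begin{equation}\label{conj}
 \overline{I^{q,p}}\equiv I^{p,q}\mod\bigoplus_{a<p,\ b<q}I^{a,b}.
\end{equation}
The signature of a nondegenerate hermitian form is locally constant. Hence $\M$
is open and closed in $\{F:(F,\bar F)\in\Omega\}$.

The mixed Hodge metric on $V$ at $F\in\M$ makes the $I^{p,q}$ orthogonal, and
agrees on each of them with the Hodge metric of $\Gr^W_{p+q}$. Write $|\cdot|_F$
for its norm, and for the associated Hilbert--Schmidt norm. For $X\in\fg$, the
length $\|X\|_F$ of the tangent vector to $e^{tX}.F$ at $t=0$ is given by
\begin{equation}\label{length}
 \|X\|_F^2=\sum_{p'<p}\ \sum_{q,q'}|\pi^{p',q'}X\pi^{p,q}|_F^2 .
\end{equation}
This is the $G_\R$-invariant metric of \cite[Theorem 2.5]{P2}, and $d$ is its
distance function.

Fix $F\in\check\M$. Let $\omega_w^p$ generate $\det F^p\Gr^W_w$, trivialize each
$\det\Gr^W_w$, and set
$$ D(g,g')=\prod_{w,p}\ g\,\omega_w^p\wedge g'\,\overline{\omega_w^{w-p+1}},
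 \qquad g,g'\in\Gc , $$
the product being over the $(w,p)$ with $0\ne F^p\Gr^W_w\ne\Gr^W_w$. Then
$(g.F,g'.\bar F)\in\Omega$ if and only if $D(g,g')\ne0$.

\begin{lemma}\label{rational}
There are an integer $m\ge0$ and a regular function $P$ on $\Gc^2\times\fg^2$
such that
$$ \|X\|^2_{g.F}=P(g,\bar g,X,\bar X)/D(g,\bar g)^m\qquad\text{whenever }g.F\in\M. $$
\end{lemma}

\begin{proof}
By homogeneity, the two spaces intersected in \eqref{deligne} form algebraic
vector bundles. Their intersection has constant rank on $\Omega$, so the
$\pi^{p,q}$ are regular on $\Omega$. So is the nondegenerate bilinear form
$$ (v,v')\mapsto\sum_{p,q}i^{p-q}S_{p+q}
 \bigl(\pi^{p,q}_{(F_1,F_2)}v,\ \pi^{p,q}_{(F_2,F_1)}v'\bigr), $$
which gives the mixed Hodge metric when $F_2=\bar F_1$ and $v'=\bar v$. Hence
\eqref{length} is the value at $(g,\bar g,X,\bar X)$ of a regular function on
the open set $D\ne0$ of the affine variety $\Gc^2\times\fg^2$.
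\end{proof}

A {\it nilpotent orbit} $(N_1,\dots,N_r;F)$ consists of $F\in\check\M$ and
commuting real nilpotent elements $N_j\in\fg$, horizontal at $F$, such that
$e^{iN(y)}.F\in\M$ when all $y_j$ are large. Here $N(y)=\sum y_jN_j$. The orbit
is {\it admissible} if the relative weight filtration $M(N(y),W)$ exists for all
$y\in\R^r_{\ge0}$. Given a nilpotent orbit, we write
$$ |v|_y=|e^{iN(y)}v|_{e^{iN(y)}.F},\qquad
 \|X\|_y=\|\Ad(e^{iN(y)})X\|_{e^{iN(y)}.F}. $$
We also put $t_k=y_k/y_{k+1}$, with $y_{r+1}=1$, and $t^e=\prod_k t_k^{e_k}$ for
$e\in\R^r$. We shall use the following results, in which $N=N_1+\dots+N_r$.

\begin{itemize}
\item[(A)] (\cite{Schmid,CK1}.) On $\Gr^W_w$, the filtration $F$ and the
monodromy weight filtration of $N$, centered at $w$, form a mixed Hodge
structure. Let $J_w^{a,b}$ be its bigrading. Each $N_j$ has type $(-1,-1)$, the
form $S_w$ pairs $J_w^{a,b}$ only with $J_w^{w-a,w-b}$, and
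$N^{a+b-w}:J_w^{a,b}\to J_w^{w-b,w-a}$ is an isomorphism for $a+b\ge w$.

\item[(B)] (\cite{CK1}, \cite[Theorem 5.21]{CKS}, \cite{K1}.) For a pure orbit,
let $W^k$ be the monodromy weight filtration of $N_1+\dots+N_k$, centered at
zero. Then $N_jW^k_\ell\subseteq W^k_{\ell-2}$ for $j\le k$. If
$v\in\bigcap_kW^k_{\ell_k}$ has nonzero image in
$\Gr^{W^r}_{\ell_r}\cdots\Gr^{W^1}_{\ell_1}$, then $|v|_y^2\asymp t^\ell$ for
$y_1\ge\dots\ge y_r\gg0$.

\item[(C)] (Deligne's appendix to \cite{SZ}; \cite{K2}.) If the orbit is
admissible and $M=M(N,W)$, then $(F,M)$ is a mixed Hodge structure. Each $W_w$
is a substructure, and each $N_j$ has type $(-1,-1)$.
\end{itemize}

Lift $J_w^{a,b}$ to a subspace $V_w^{a,b}\subseteq F^a\cap W_w$. In the
admissible case we take the lift inside $I^{a,b}_{(F,M)}\cap W_w$. This gives a
decomposition
\begin{equation}\label{tri}
 V=\bigoplus V_w^{a,b}
\end{equation}
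in which $a$ grades $F$ and $w$ grades $W$. For $\tau\in\C^*$, multiplication by
$\tau^a$ on $V_w^{a,b}$ is a similitude of each $S_w$, so it normalizes $\Gc$.
The index $a$ therefore grades $\fg$. The part $\fq$ of negative degree is a
nilpotent subalgebra complementary to the stabilizer of $F$.

\medskip
Now let $\V\to\Delta^{*r}$ be a variation with unipotent monodromy $e^{N_j}$.
With $s_j=e^{2\pi iz_j}$, its lifted period map has the form
$F(z)=e^{N(z)}.\psi(s)$. We say that {\it the limiting Hodge filtration exists}
if $\psi$ extends to a holomorphic map $\Delta^r\to\check\M$. We then put
$F_\infty=\psi(0)$ and $\theta(z)=e^{N(z)}.F_\infty$. Polydisks are shrunk
whenever necessary.

Write $\psi(s)=u(s).F_\infty$ with $u$ holomorphic and $\Gc$-valued.
Transversality says that $u^{-1}N_ju+2\pi is_j\,u^{-1}\partial_ju$ is horizontal
at $F_\infty$, where $\partial_j=\partial/\partial s_j$. By continuity,
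\begin{equation}\label{hor}
 N_j\text{ is horizontal at }\psi(s)\text{ whenever }s_j=0.
\end{equation}
Together with Schmid's theorem on $\Gr^W$, this shows that
$(N_1,\dots,N_r;F_\infty)$ is a nilpotent orbit. By \cite{SZ,K2}, the variation
is admissible exactly when the limiting Hodge filtration exists and this orbit
is admissible.

The next lemma is the local normal form of \cite{CK2,P1}. We include the proof
because we need it without admissibility.

\begin{lemma}\label{normal}
Write $\psi(s)=u(s).F_\infty$ with $u=e^{\Gamma}$, where $\Gamma$ is holomorphic,
$\fq$-valued and zero at the origin. If $s_j=0$, then $u(s)$ commutes with $N_j$
on $\Gr^W$. If in addition $\V$ is admissible, they commute on $V$.
\end{lemma}

\begin{proof}
On $\Gr^W$, and on $V$ in the admissible case, $N_j$ has degree $-1$ for the
index $a$. So $u^{-1}N_ju-N_j$ has only components of degree $\le-2$. By
\eqref{hor} it has none of these.
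\end{proof}

\section{Norm Estimates}

In this section $(N;F)$ is a nilpotent orbit in one variable.

\begin{theorem}\label{norm}
Let $X\in\fg$. As $y\to\infty$:
\begin{itemize}
\item[(a)] $\|X\|_y=O(y^\beta)$.
\item[(b)] If the orbit is admissible, $\|X\|_y=O(y^{(n-1)/2})$.
\item[(c)] If the orbit is admissible and $[X,N]=0$, then
$\|X\|_y=O(y^{\lambda/2})$.
\end{itemize}
\end{theorem}

We treat (a) and (b) together. Let $T=T(y)$ act on $V_w^{a,b}$ as multiplication
by $y^{a+c_w}$, where
$$ c_w=\sum_{w_-<k\le w}\min(k,\,2n+1-k)\quad\text{for (a)},\qquad
 c_w=0\quad\text{for (b)}. $$
Let $K_y^{p,q}$ be the bigrading \eqref{deligne} of the pair
$(F,e^{-2iyN}.\bar F)$, and let $\sigma_y^{p,q}$ be its projectors. It is the
image under $e^{-iyN}$ of the bigrading at $e^{iyN}.F$. Thus $\|X\|_y$ is given
by \eqref{length}, with $\sigma_y$ and $|\cdot|_y$ in place of $\pi$ and
$|\cdot|_F$. Finally put $F'^{\,q}=\bigoplus_{b\ge q}V_w^{a,b}$. By (A),
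$F'\in\check\M$.

\begin{lemma}\label{limit}
The limit $N_\infty=\lim yTNT^{-1}$ exists, and
$(F,e^{-2iN_\infty}.F')\in\Omega$. If $K_\infty^{p,q}$ is the bigrading of this
pair, then $TK_y^{p,q}\to K_\infty^{p,q}$.
\end{lemma}

\begin{proof}
We first show that $N_\infty$ exists, and that $\bar F=g.F'$ for an automorphism
$g$ which preserves $W$ and satisfies $TgT^{-1}\to1$.

In case (b), $yTNT^{-1}=N$ by (C). Define $g$ on $I^{a,b}=I^{a,b}_{(F,M)}$ as
the inverse of the projection $\overline{I^{b,a}}\to I^{a,b}$. It preserves $W$,
because each $W_w$ is a substructure. By \eqref{conj}, $g-1$ strictly lowers
both $a$ and $b$.

In case (a), suppose that $V_w^{a,b}$ and $V_{w'}^{a',b'}$ are nonzero and
$w'<w$. Then
$$ 1+a'-a\le1+\min(w-1,n)-\max(0,w-n)=\min(w,2n+1-w)\le c_w-c_{w'}. $$
Hence $TZT^{-1}=O(1/y)$ for every $Z$ which strictly lowers $W$. The part of $N$
which preserves the index $w$ lowers $a$ by one. The matrix entries of
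$yTNT^{-1}$ are thus bounded monomials in $y$, and $N_\infty$ exists. Define $g$
on $V_w^{a,b}$ as the isomorphism onto $\overline{V_w^{b,a}}$ which lifts the
inverse of the projection $\overline{J_w^{b,a}}\to J_w^{a,b}$. Each component of
$g-1$ either lowers $w$, or preserves $w$ and lowers $a$. So $TgT^{-1}\to1$.

In both cases $N_\infty$ agrees with $N$ on $\Gr^W$. The operator $T$ fixes $W$,
$F$ and $F'$, and it preserves $\check\M$. So $TK_y^{p,q}$ is the bigrading of
the pair $(F,Te^{-2iyN}g.F')$, which tends to $(F,e^{-2iN_\infty}.F')$. It
remains to see that the limit is in $\Omega$.

By (A), $\Gr^W_w$ is a direct sum of strings $v,Nv,\dots,N^lv$ with
$v\in J_w^{a,b}$ and $a+b=w+l$. If $F^p$ contains exactly the first $k$ vectors
of a string, then $F'^{\,w-p+1}$ contains exactly the first $l+1-k$. Identify the
span of the string with the polynomials of degree $\le l$, so that $v=x^l$ and
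$N=d/dx$. Then $F^p$ consists of the multiples of $x^{l+1-k}$, and
$e^{-2iN}F'^{\,w-p+1}$ consists of the multiples of $(x-2i)^k$. These spaces are
complementary.
\end{proof}

Let $p_w^-$ and $p_w^+$ be the least and greatest $p$ with $h^{p,w-p}\ne0$.

\begin{lemma}\label{two}
There is a constant $C$ such that, for large $y$, all $v\in K_y^{p,q}$ and
$w=p+q$,
$$ C^{-1}y^{-c_w-(p+p_w^+)/2}\,|Tv|\ \le\ |v|_y\ \le\
 C\,y^{-c_w-(p+p_w^-)/2}\,|Tv|. $$
\end{lemma}

\begin{proof}
The norm $|v|_y$ is that of the class of $v$ in $\Gr^W_w$. In terms of the
components of $v$ in \eqref{tri}, we therefore have
\begin{equation}\label{pure}
 |v|_y\asymp\sum_{a,b}y^{(a+b-w)/2}|v_w^{a,b}|
 =y^{-c_w}\sum_{a,b}y^{-(a+w-b)/2}|(Tv)_w^{a,b}|,
\end{equation}
uniformly in $v$. Indeed, the upper bound holds on all of $\Gr^W_w$ by (B) and
the triangle inequality. The lower bound follows from it by pairing with
$J_w^{w-a,w-b}$, since $|S_w(v,v')|\le|v|_y|v'|_y$ on $\Gr^W_w$.

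Only terms with $a\ge p$ occur in \eqref{pure}, and $p_w^-\le w-b\le p_w^+$ by
(A). This gives the upper bound of the lemma. For the lower bound, note that
$K_\infty^{p,q}$ maps isomorphically onto $\Gr_F^p\Gr^W_w$. By Lemma
\ref{limit}, it follows that $|Tv|\le C\sum_b|(Tv)_w^{p,b}|$ for large $y$. Now
keep only the terms of \eqref{pure} with $a=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
We must bound $\sigma_y^{p',q'}X\sigma_y^{p,q}$ when $j=p-p'\ge1$. Put $w=p+q$
and $w'=p'+q'$. We may assume that $X$ is homogeneous of degree $-k$ for the
index $a$. Since $K_y$ splits $F$ and $W$, the component vanishes unless $j\le k$
and $w'\le w$. As $c_w$ is nondecreasing in $w$, we have $TXT^{-1}=O(y^{-k})$.
The operators $T\sigma_y^{p',q'}T^{-1}$ are bounded by Lemma \ref{limit}. Lemma
\ref{two} thus bounds the component by a constant times $y^e$, where
\begin{equation}\label{exponent}
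 e=c_w-c_{w'}+\tfrac12(j+p_w^+-p_{w'}^-)-k
 \ \le\ c_w-c_{w'}+\tfrac12(p_w^+-p_{w'}^--j).
\end{equation}
Since $p_w^+-p_{w'}^-\le n$ and $j\ge1$, this proves (b). For (a), we also have
$w-w'=j+q-q'\le j+n$. Hence
$$ e\le c_w-c_{w'}+\tfrac12\min(n-1,\ 2n-w+w'). $$
This is the expression \eqref{beta} for the interval $[w',w]$, so it is at most
$\beta$.

For (c), it suffices by (b) to prove the bound $O(1+y^{(L-2)/2})$. The
automorphisms $e^{tX}$ preserve $W$ and $N$, hence also $M$. The Hodge components
of $X$ for $(F,M)$ preserve $W$ and commute with $N$. We may therefore assume
that $X$ has a single type $(k,l)$, with $k+l\le0$.

Let $R$ act on $V_w^{a,b}$ by $y^{(a+b)/2}$. Then $yRNR^{-1}=N$, and the
automorphism $g$ of case (b) satisfies $RgR^{-1}=1+O(1/y)$. The projectors are
regular on $\Omega$, so
$$ R\sigma_y^{p,q}R^{-1}=\sigma_\infty^{p,q}+O(1/y), $$
where $\sigma_\infty$ belongs to the pair $(F,e^{-2iN}.F')$. Since
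$K_\infty^{p,q}$ injects into $\Gr^W_w$, \eqref{pure} gives
$|v|_y\asymp y^{-w/2}|Rv|$ on $K_y^{p,q}$. Consequently
$$ |\sigma_y^{p',q'}X\sigma_y^{p,q}|_y\le C\,y^{(w-w'+k+l)/2}
 \bigl(|\sigma_\infty^{p',q'}X\sigma_\infty^{p,q}|+1/y\bigr). $$
If $k+l<0$, this is $O(y^{(L-2)/2})$. If $k+l=0$, then $X$ preserves $W$, shifts
$F$ by $k$, and shifts $e^{-2iN}.F'$ by $-k$. By \eqref{deligne} it maps
$K_\infty^{p,q}$ into $K_\infty^{p+k,q-k}$. The component is then $O(1)$ for
$w'=w$, and $O(y^{(L-3)/2})$ for $w'<w$.
\end{proof}

\section{The Nilpotent Orbit Theorem}

\begin{theorem}[Nilpotent Orbit Theorem]\label{main}
Let $\V\to\Delta^{*r}$ be a variation of graded-polarized mixed Hodge structure
of level $n\ge1$ with unipotent monodromy, whose limiting Hodge filtration
exists. There are constants $A$ and $K$ such that, whenever all $y_j\ge A$, the
point $\theta(z)$ lies in $\M$ and the following hold.
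\begin{itemize}
\item[(i)] With $\beta\le n(n+1)$ as in \eqref{beta},
$$ d(F(z),\theta(z))\le K\,y_*^{\,\beta}\sum_je^{-2\pi y_j}. $$
\item[(ii)] If $\V$ is admissible and $\lambda=\min(n-1,\max(L-2,0))$, then
$$ d(F(z),\theta(z))\le K\sum_j(y_*/y_j)^{\lambda/2}\,y_j^{(n-1)/2}e^{-2\pi y_j}. $$
\end{itemize}
\end{theorem}

For the proof we regard $y$ and $s$ as independent variables, ranging over
$$ \cR=\{(y,s):\ y_j\ge A,\ |s_j|\le e^{-2\pi y_j}\text{ for all }j\}, $$
with $A$ large. Let $\cR^+$ be the part of $\cR$ where $y_1\ge\dots\ge y_r$.

Consider a polynomial $f(y,s)$ in $y$ whose coefficients are smooth near $s=0$.
We say that $f$ has {\it type} $e\in\R^r_{\ge0}$ if, for every $k$, its total
degree in $y_1,\dots,y_k$ is at most $e_k$ whenever $s_1=\dots=s_k=0$. The next
proof sets the $s_j$ equal to zero one at a time, as is done in \cite{HP}.

\begin{lemma}\label{poly}
If $f$ has type $e$, then on $\cR^+$
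$$ |f(y,0)|\le Ct^e,\qquad |f(y,s)-f(y,0)|\le C\exp(-\pi y_r)\,t^e. $$
\end{lemma}

\begin{proof}
We have $y^\alpha=\prod_kt_k^{\alpha_1+\dots+\alpha_k}$, and all $t_k\ge1$. This
gives the first bound. Put $s^{(k)}=(0,\dots,0,s_{k+1},\dots,s_r)$. The
coefficients of $f(y,s^{(k-1)})-f(y,s^{(k)})$ are $O(|s_k|)$, and its monomials
$y^\alpha$ satisfy $\alpha_1+\dots+\alpha_l\le e_l$ for all $l<k$. Since
$t_k\cdots t_r=y_k$, each such monomial is at most $t^ey_k^{\deg f}$. Now use
$|s_k|\le\exp(-2\pi y_k)$ and sum over $k$.
\end{proof}

\begin{lemma}\label{den}
Let $(N_1,\dots,N_r;F)$ be a nilpotent orbit. Let $u(s)\in\Gc$ be holomorphic,
with $u(0)=1$, and suppose that $u(s)$ commutes with $N_j$ on $\Gr^W$ when
$s_j=0$. Put $g(y,s)=e^{iN(y)}u(s)$ and $Q(y,s)=D(g,\bar g)$. Then there is a
$\mu$ such that $Q$ has type $\mu$ and, for large $A$, $|Q|\asymp t^\mu$ on
$\cR^+$. Moreover, for large $A$, $g(y,s).F\in\M$ on $\cR$.
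\end{lemma}

\begin{proof}
Let $\omega=\omega_w^p$. It spans the smallest step of the Hodge filtration of
an exterior power of $\Gr^W_w$. So $\C\omega$ is a single summand of the limiting
bigrading of that power. The filtrations $W^k$ are built from kernels and images
of powers of morphisms of type $(-1,-1)$, and hence are compatible with the
bigrading. Thus $\C\omega$ is a direct summand for all the $W^k$ at once. Let
$\ell_k$ be minimal with $\omega\in W^k_{\ell_k}$. Then (B) gives
$|\omega|_y^2\asymp t^\ell$. Define $\ell'$ in the same way for
$\omega'=\omega_w^{w-p+1}$.

In a polarized Hodge structure of weight $w$, the spaces $F^p$ and
$\bar F^{w-p+1}$ are orthogonal, and the Hodge norm on the determinant depends
only on $S_w$. The factor $Q_{w,p}=g\omega\wedge\bar g\bar\omega'$ of $Q$
therefore satisfies
$$ |Q_{w,p}(y,0)|\asymp|\omega|_y|\omega'|_y\asymp t^{(\ell+\ell')/2}. $$

Suppose that $s_1=\dots=s_k=0$. Then $u$, $\bar u$ and all the $N_j$ preserve
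$W^k$, while $N_1,\dots,N_k$ lower it by two. A monomial of $Q_{w,p}$ of degree
$e$ in $y_1,\dots,y_k$ thus has its coefficient in
$W^k_{\ell_k+\ell'_k-2e}\det\Gr^W_w$. This space is zero if
$2e>\ell_k+\ell'_k$. As $Q_{w,p}(y,0)\ne0$, we get $\ell_k+\ell'_k\ge0$, and
$Q_{w,p}$ has type $(\ell+\ell')/2$.

Let $\mu$ be the sum of these types. Then $|Q(y,0)|\asymp t^\mu$, and Lemma
\ref{poly} extends this to $\cR^+$ for large $A$. The same argument applies to
every ordering of the variables, so $Q\ne0$ on $\cR$. Finally, the path
$g(y,\tau s).F$, $0\le\tau\le1$, starts in $\M$ and stays in
$\{F:(F,\bar F)\in\Omega\}$. Hence it stays in $\M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $u$ from Lemma \ref{normal}. By Lemma \ref{den}, the map
$\Phi(y,s)=e^{iN(y)}.\psi(s)$ sends $\cR$ into $\M$. Let $\phi_j(y,s)$ be the
squared length of $\partial\Phi/\partial s_j$. By Lemma \ref{rational},
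$$ \phi_j=P_j/Q^m, $$
where $P_j$ is a polynomial in $y$ with real analytic coefficients in $s$.

Fix $j$. In case (i), put $e_k=2\beta$ for all $k$. In case (ii), put
$e_k=\lambda$ for $k<j$ and $e_k=n-1$ for $k\ge j$. We claim that $P_j$ has type
$m\mu+e$.

To see this, fix $k$, and fix $s$ with $s_1=\dots=s_k=0$ and all
$|s_l|<\exp(-2\pi A)$. The set of $y$ with $(y,s)\in\cR$ has nonempty interior.
For such a $y$, put
$$ N=\sum_{l\le k}y_lN_l,\qquad N'=\sum_{l>k}y_lN_l,\qquad
 F=e^{iN'}.\psi(s),\qquad X=\Ad(e^{iN'})\bigl((\partial_ju)u^{-1}\bigr), $$
and let $y(\tau)=(\tau y_1,\dots,\tau y_k,y_{k+1},\dots,y_r)$. For $\tau\ge1$ we
have $(y(\tau),s)\in\cR$, so $e^{i\tau N}.F\in\M$. By \eqref{hor}, $N$ is
horizontal at $F$. Thus $(N;F)$ is a nilpotent orbit, and for this orbit
$\|X\|_\tau^2=\phi_j(y(\tau),s)$. In case (ii) the orbit is admissible. If
moreover $k<j$, then $[X,N]=0$, by differentiating Lemma \ref{normal} along
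$s_1=\dots=s_k=0$. Theorem \ref{norm} and Lemma \ref{den} now give
$$ P_j(y(\tau),s)=O(\tau^{m\mu_k+e_k}),\qquad\tau\to\infty. $$
So the parts of $P_j(\cdot,s)$ which are homogeneous of higher degree in
$y_1,\dots,y_k$ vanish on an open set, and hence identically. This proves the
claim. Note that it requires no uniformity in Theorem \ref{norm}.

By Lemmas \ref{poly} and \ref{den}, $\phi_j\le Ct^e$ on $\cR^+$, after increasing
$A$. In case (i), $t^e=y_1^{2\beta}$. In case (ii),
$t^e=(y_1/y_j)^\lambda y_j^{n-1}$. Reordering the variables, we find on all of
$\cR$ that
$$ \phi_j\le Cy_*^{2\beta},\qquad\text{respectively}\qquad
 \phi_j\le C(y_*/y_j)^\lambda y_j^{n-1}. $$

Now let $z=x+iy$ and $s_j=\exp(2\pi iz_j)$. Since $e^{N(x)}\in G_\R$ is an
isometry,
$$ d(F(z),\theta(z))=d(\Phi(y,s),\Phi(y,0))
 \le\sum_j|s_j|\int_0^1\phi_j(y,\tau s)^{1/2}\,d\tau . $$
Both estimates follow.
\end{proof}

\begin{remark}
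In the admissible case the right side of \eqref{exponent} equals
$\frac12(p_w^+-p)+\frac12(p'-p_{w'}^-)$. So in (ii), and in the definition of
$\lambda$, one may replace $n-1$ by $\min(n-1,2n')$, where $n'$ is the largest
level of a single $\Gr^W_w$. For Hodge--Tate variations this removes all powers
of $y$.
\end{remark}

\section{Sharpness of the Estimates}

To bound a distance from below, we first rule out short cuts through other parts
of $\M$.

\begin{lemma}\label{tube}
For each nilpotent orbit $(N_1,\dots,N_r;F)$ there are $A,B>0$ such that the
following hold when all $y_j\ge A$.
\begin{itemize}
\item[(a)] $y_*^{-B}|X|\le\|X\|_y\le y_*^B|X|$ for all $X\in\fq$.
\item[(b)] If $X\in\fq$ and $|X|\le y_*^{-B}$, then $e^{iN(y)}e^X.F\in\M$, and
its distance from $e^{iN(y)}.F$ is $(1+O(1/y_*))\|X\|_y$.
\item[(c)] Every point within distance $y_*^{-2B}$ of $e^{iN(y)}.F$ has the form
in {\rm(b)}.
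\end{itemize}
\end{lemma}

\begin{proof}
Pull the metric back by the chart $X\mapsto e^{iN(y)}e^X.F$, and let $\rho_{y,X}$
be the resulting norm on the tangent space $\fq$ at $X$. Thus
$\rho_{y,0}=\|\cdot\|_y$. Since the elements of $\fq$ are nilpotent, Lemma
\ref{rational} expresses $\rho_{y,X}^2$ as a polynomial in $(y,X,\bar X)$ divided
by a power of a polynomial $Q(y,X)$. Moreover $Q(y,0)\ne0$ on $[A,\infty)^r$.

A continuous semialgebraic function on a closed semialgebraic set has at most
polynomial growth \cite[Proposition 2.6.2]{BCR}. Apply this to $1/|Q(y,0)|$, and
to the eigenvalues of $\rho_{y,0}^2$ and their inverses. We obtain $b\ge1$ such
that, for large $A$, (a) holds with $b$ in place of $B$. By the mean value
theorem, after increasing $b$ we also have
$$ Q(y,X)\ne0,\qquad |\rho_{y,X}/\rho_{y,0}-1|\le1/y_*
 \qquad\text{on the ball }|X|\le y_*^{-b}. $$
In particular this ball maps into $\M$.

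A path from the center which leaves the image of the ball has length at least
$\frac12y_*^{-2b}$. A path from $0$ to $X$ inside the ball has length at least
$(1-1/y_*)\|X\|_y$. The straight segment has length at most
$(1+1/y_*)\|X\|_y\le2y_*^b|X|$. These three facts give (b) and (c) with $B=4b$.
\end{proof}

\begin{theorem}\label{exact}
Let $\V\to\Delta^*$ be a variation of graded-polarized mixed Hodge structure with
unipotent monodromy $e^N$. The following are equivalent.
\begin{itemize}
\item[(a)] The limiting Hodge filtration exists.
\item[(b)] There is a nilpotent orbit $(N;F)$ with $d(F(z),e^{zN}.F)=O(y^{-k})$
for every $k$.
\end{itemize}
In that case $F=F_\infty$. Unless $F(z)=\theta(z)$ identically, there are $C>0$
and integers $m\ge1$ and $b$ such that
$$ d(F(z),\theta(z))=C\,y^{b/2}e^{-2\pi my}\,(1+O(1/y)). $$
Here $b\le2\beta$, and $b\le n-1$ if $\V$ is admissible.
\end{theorem}

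\begin{proof}
Theorem \ref{main} shows that (a) implies (b). If (b) holds, Lemma \ref{tube}(c)
gives $\psi(s)=e^X.F$ with $|X|\le y^{-B}$. So $\psi(s)\to F$, and $\psi$ extends
holomorphically.

Write $\Gamma(s)=s^m\gamma+O(s^{m+1})$ with $0\ne\gamma\in\fq$. By Lemma
\ref{tube}, the distance is $|s|^m\|\gamma\|_y(1+O(1/y))$. By Lemma
\ref{rational}, $\|\gamma\|_y^2$ is a positive rational function of $y$. Its
degree $b$ is bounded by Theorem \ref{norm}.
\end{proof}

An individual variation may have a smaller exponent than Theorem \ref{main}
provides. The next theorem shows that no improvement is possible in terms of the
invariants we have used.

\begin{theorem}\label{sharp}
Let $n\ge1$.
\begin{itemize}
\item[(a)] Let $1\le L\le2n+1$. There is an admissible variation over $\Delta^*$
with invariants $(n,L)$ such that, as $y\to\infty$,
$$ d(F(z),\theta(z))\asymp y^{(n-1)/2}e^{-2\pi y}. $$
There is also one over $\Delta^{*2}$ such that, for some $A,\delta>0$,
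$$ d(F(z),\theta(z))\asymp(y_1/y_2)^{\lambda/2}\,y_2^{(n-1)/2}e^{-2\pi y_2}
 \qquad\text{for }A\le y_2\le y_1\le e^{\delta y_2}. $$
\item[(b)] Let $0\le w_-\le n\le w_+\le2n$. There is a variation over $\Delta^*$
with invariants $(n,w_-,w_+)$, whose limiting Hodge filtration exists, such that
$d(F(z),\theta(z))\asymp y^\beta e^{-2\pi y}$ as $y\to\infty$.
\end{itemize}
All of these variations are defined over $\Q$.
\end{theorem}

By Theorem \ref{main}, only the lower bounds need proof. We reduce them to linear
algebra.

\begin{lemma}\label{ode}
Let $(N_1,N_2;F)$ be a nilpotent orbit. Let $\xi\in\fg$ be horizontal at $F$ and
commute with $N_1$. Suppose that $\gamma=(2\pi i+\ad N_2)^{-1}\xi$ does not
preserve $F$. Then there is a variation with this nilpotent orbit such that, for
some $A,\delta>0$,
$$ d(F(z),\theta(z))\asymp\|\gamma\|_y\,e^{-2\pi y_2}
 \qquad\text{for }A\le y_2\le y_1\le e^{\delta y_2}. $$
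If $N_1=0$, the variation depends only on $z_2$.
\end{lemma}

\begin{proof}
Put $u(s)=\sum u_ks^k$, where $u_0=1$ and
$u_k=(2\pi ik+\ad N_2)^{-1}(u_{k-1}\xi)$. The inverses have norm $O(1/k)$, so $u$
is entire. It commutes with $N_1$, and $u_1=\gamma$. The function
$g(z)=e^{zN_2}u(e^{2\pi iz})$ satisfies
$$ dg/dz=g\,(N_2+e^{2\pi iz}\xi). $$
Let $\dagger$ denote the adjoint for the forms $S_w$ on $\Gr^W$. By this equation
$gg^\dagger$ is constant. Hence $uu^\dagger=e^{-zN_2}gg^\dagger e^{zN_2}$ is a
polynomial in $z$. It tends to $1$ as $\operatorname{Im}z\to\infty$, so it equals
$1$. Thus $u$ takes values in $\Gc$.

The map $F(z)=e^{z_1N_1+z_2N_2}u(s_2).F$ is horizontal. By Lemma \ref{den} it
lies in $\M$ for large $y_1,y_2$, so it is a period map. In its normal form,
$\Gamma=s_2\gamma'+O(s_2^2)$, where $\gamma'\ne0$ is the $\fq$-component of
$\gamma$. Now apply Lemma \ref{tube}.
\end{proof}

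\begin{construction}\label{diagram}
A {\it diagram} is a $\Q$-vector space $E$ with an endomorphism $N$ and a basis,
each vector of which has a label $(w;a,b)$. Let $W_k$, $F^p$ and $F'^{\,q}$ be
spanned by the basis vectors with $w\le k$, $a\ge p$ and $b\ge q$, respectively.
We require:
\begin{itemize}
\item $N$ preserves $W$, and is horizontal for both $F$ and $F'$.
\item On $\Gr^W_w$ the basis breaks into strings
$e_0\mapsto\dots\mapsto e_l\mapsto0$, where $e_j$ has label $(w;a-j,b-j)$ and
$a+b=w+l$. We call $e_0$ the top and $e_l$ the bottom.
\end{itemize}
Put $V_\Q=E\otimes\Q^2$ and $\eps=(1,i)$. Give $V$ the Hodge filtration
$(F\otimes\eps)\oplus(F'\otimes\bar\eps)$. A string contributes to $\Gr^WV$ the
$l$-th symmetric power of the standard weight one orbit, tensored with the
constant Hodge structure on $\Q^2$ in which $\eps$ has type $(a-l,b-l)$. The
latter is polarized, up to sign, by the standard symmetric or alternating form.
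We thus obtain a nilpotent orbit. Its Hodge types are the pairs $(a,w-a)$ given
by the labels, together with their conjugates.

The subspaces $E_\C\otimes\eps$ and $E_\C\otimes\bar\eps$ are bigraded and
orthogonal. We identify the first with $E_\C$. On it, $K_y^{p,q}$ is the
bigrading \eqref{deligne} of $(F,e^{-2iyN}.F')$. The class of $e_j$ in $\Gr^W$
has norm $\asymp y^{l/2-j}$.

Let $\xi$ be an endomorphism of $E$ which preserves $W$ and is horizontal for
$F$. The graded quotients of the two subspaces are isotropic and dual to each
other. Identify $E$ with $\Gr^WE$ by means of the basis, and let $\xi$ act on
$E_\C\otimes\bar\eps$ as minus the transpose of $\Gr\xi$. This extends $\xi$ to a
horizontal element of $\fg$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(a)}]
Put $k=\lambda+1$ and $l=n-k$, and suppose first that $L\ge2$. Define two diagrams
by the labels
\begin{align*}
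 E':&\quad v_0\ (0;0,1),\qquad v_1\ (0;-1,0),\qquad
 f_j\ (-k;-1-j,-j)\quad(0\le j<k),\\
 E'':&\quad e_j\ (0;-j,l-j)\quad(0\le j\le l),
\end{align*}
and the operators
$$ N_1v_0=v_1+f_0,\qquad N_1v_1=0,\qquad N_1f_j=f_{j+1},\qquad N_2e_j=e_{j+1}, $$
where $f_k=0$ and $e_{l+1}=0$. Let $E=\Q v\oplus(E'\otimes E'')$, where $v$ has
label $(0;0,0)$ and is killed by $N_1$ and $N_2$. Labels add in the tensor
product. Construction \ref{diagram}, with products of two symmetric powers in
place of one, gives a nilpotent orbit in two variables.

On its own diagram, each $N_j$ has bidegree $(-1,-1)$ in $(a,b)$. So $a+b$ grades
its relative weight filtration. Relative weight filtrations are compatible with
tensor products, and hence the orbit is admissible.

Let $\xi v=v_1\otimes e_0$, and let $\xi$ vanish on $E'\otimes E''$. Then
$N_1\xi=\xi N_1=0$ on $E$. The same holds on $E_\C\otimes\bar\eps$, since there
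$\xi$ factors through $\Gr^W_0$ and has image $\C v\otimes\bar\eps$. We have
$$ \gamma v=v_1\otimes(2\pi i+N_2)^{-1}e_0 . $$

We now decompose $v_1$ in the bigrading of $E'$. The vector $v_0$ spans
$F^0=K^{0,0}_{y_1}$, and $f_0$ spans $F^{-1}\cap W_{-k}=K^{-1,1-k}_{y_1}$. With
$c=-2iy_1$, formula \eqref{deligne} gives
$$ K^{-1,1}_{y_1}=F^{-1}\cap e^{cN_1}\operatorname{span}(v_0,f_0,\dots,f_{k-2}). $$
This space contains $x=v_0+cv_1+(c/k)f_0$. Indeed, the coefficients of $v_1$ and
$f_{k-1}$ in $e^{-cN_1}x$ are
$$ -c+c=0\qquad\text{and}\qquad
 \frac{(-c)^k}{k!}+\frac ck\,\frac{(-c)^{k-1}}{(k-1)!}=0 . $$
Hence the component of $v_1$ in $K^{-1,1-k}_{y_1}$ is $-f_0/k$.

The space $f_0\otimes E''_\C$ is a bigraded orthogonal summand of $E_\C$, and all
its types have $p<0$. The vector $v$ has type $(0,0)$ and constant norm. By
\eqref{length} and \eqref{pure},
$$ \|\gamma\|_y\ \ge\ C^{-1}|f_0|_{y_1}\,|(2\pi i+N_2)^{-1}e_0|_{y_2}
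 \ \asymp\ y_1^{(k-1)/2}y_2^{l/2}=(y_1/y_2)^{\lambda/2}y_2^{(n-1)/2}. $$
Lemma \ref{ode} gives the required lower bound.

To normalize, add $(n+k-1;n,k-1)$ to all labels. The Hodge types then lie in
$[0,n]^2$, the level is $n$, and the weights are $n-1$ and $n+k-1$. Since
$k=\min(n,L-1)$, the length is $k+1\le L$. If it is smaller than $L$, add constant
summands with types in $[0,n]^2$. This does not change $\|\gamma\|_y$.

For $L=1$ we have $k=1$. Take instead $E'=\Q v_1$, with label $(0;-1,1)$ and
$N_1=0$. The same argument, with $v_1$ in place of $f_0$, gives a pure variation
of weight $n$ with $\|\gamma\|_y\ge C^{-1}y_2^{(n-1)/2}$. It depends on one
variable only. Adding constant summands to it gives the one-variable example for
every $L$.
\end{proof}

For part (b), call a diagram a {\it chain} if it has at most one string in each
weight, and its basis can be numbered $x_0,x_1,\dots$ in order of nondecreasing
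weight so that $Nx_j=x_{j-1}$ and $Nx_0=0$. Let $a_j$ be the label $a$ of $x_j$.

\begin{lemma}\label{chain}
Let $E$ be a chain.
\begin{itemize}
\item[(a)] Let $x_h$ be the bottom of the string of highest weight $w$, and put
$p=a_h$. Then $K_y^{p,w-p}$ is spanned by
$x(y)=\sum_{a_j\ge p}\kappa_jy^{h-j}x_j$, where all the constants $\kappa_j$ are
nonzero.
\item[(b)] Let $x_h$ be the top of the string of lowest weight $w$, and put
$p=a_h$. Then $\sigma_y^{p,w-p}x_j=\kappa'_jy^{j-h}x_h$, where the constant
$\kappa'_j$ is nonzero exactly when $a_j\le p$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{deligne}, $K_y^{p,w-p}=F^p\cap e^{-2iyN}U$. Here $U$ is spanned by
the top of the highest string, and by the basis vectors with label $(w';a,b)$
such that $w'<w$ and $b>w'-p$.

Let $j_0<\dots<j_\nu$ be the indices of the basis vectors in $F^p$. In each string
they form an upper segment. The vectors of that string with $b\le w'-p$ form a
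lower segment of the same size. So there are $\nu$ basis vectors outside $U$, and
their indices $k_0<\dots<k_{\nu-1}$ satisfy $k_\alpha\le j_\alpha$.

The vector $\sum_\alpha\zeta_\alpha\,j_\alpha!\,(2iy)^{-j_\alpha}x_{j_\alpha}$
lies in $e^{-2iyN}U$ if and only if
$$ \sum_{\alpha=0}^{\nu}\binom{j_\alpha}{k}\zeta_\alpha=0
 \qquad\text{for }k=k_0,\dots,k_{\nu-1}. $$
A determinant $\det\binom{j'_\alpha}{k_{\alpha'}}$ formed from two increasing
sequences of nonnegative integers is positive if $k_\alpha\le j'_\alpha$ for all
$\alpha$ \cite[Corollary 2]{GV}. This applies to every maximal minor of our
system. By Cramer's rule, the solutions form a line spanned by a vector with no
zero entry.

(b) The vector $x_h$ spans $F^p\cap W_w=K_y^{p,w-p}$. The dual of $E$, with negated
labels and suitable signs on the dual basis, is a chain. Apply (a) to it, and use
the compatibility of the bigrading with duals.
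\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(b)}]
If $w_-=w_+=n$, then $\beta=(n-1)/2$ and part (a) applies. Duality followed by a
Tate twist preserves $d$ and $\beta$, and replaces $(w_-,w_+)$ by
$(2n-w_+,2n-w_-)$. So we may assume $w_+>n$. Put
$$ p=w_+-n,\qquad p'=\min(w_-,p-1),\qquad w_0=\max(w_-,p),\qquad k=p-p'. $$
Then $1\le p\le w_0\le n$, and $k=\max(1,L-1-n)$.

Let $E$ have basis $x_{w,a}$, where $w_-\le w\le w_+$ and
$\max(0,w-n)\le a\le\min(w,n)$. With $c_w$ as in case (a) of \S3, the numbers
$a+c_w$ are consecutive integers, and they list the basis in lexicographic order.
Write the operator which sends each basis vector to its predecessor, and the
first to zero, as $N+\xi$. Here $\xi$ is the single arrow
$x_{w_0,p}\mapsto x_{w_0,p-1}$, and $N$ consists of all the other arrows.

Thus $\Gr N$ has two strings in weight $w_0$, and one in every other weight. On a
string with $a'\le a\le a''$, give $x_{w,a}$ the label $(w;a,a+w-a'-a'')$. To see
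that $E$ is a diagram, we check horizontality for the arrow from weight $w$ to
weight $w-1$. In weight $w$, both labels lie in $[\max(0,w-n),\min(w,n)]$, and
each endpoint of this interval drops by at most one in passing to $w-1$. At least
one of these two weights has a single string. So either the source has the least
possible labels or the target has the greatest possible labels. In both cases
neither label drops by more than one.

The diagram $E$ is the sum of two chains. The highest string of the upper chain
has bottom $x_{w_+,p}$ and $n-p+1$ vectors. By \eqref{pure}, the vector $x(y)$ of
Lemma \ref{chain}(a) has norm $|x(y)|_y\asymp y^{-(n-p)/2}$. The lowest string of
the lower chain has top $x_{w_-,p'}$ and $p'+1$ vectors, so
$|x_{w_-,p'}|_y\asymp y^{p'/2}$.

Expand
$$ \gamma=(2\pi i+\ad N)^{-1}\xi=\sum_{j,l\ge0}\gamma_{jl}\,N^j\xi N^l,
 \qquad \gamma_{j0}=(-1)^j(2\pi i)^{-j-1}\ne0. $$
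By the two parts of Lemma \ref{chain},
$$ \sigma_y^{p',w_--p'}N^j\xi N^l\,x(y)
 =\kappa_{jl}\;y^{\,c_{w_+}-c_{w_-}+k-1-j-l}\;x_{w_-,p'} $$
for constants $\kappa_{jl}$. For $j\le k-1$ we have
$N^jx_{w_0,p-1}=x_{w_0,p-1-j}$. The same lemma therefore shows that
$\kappa_{jl}=0$ for $j<k-1$, and that $\kappa_{k-1,0}\ne0$. So the term
$(j,l)=(k-1,0)$ dominates all the others. Since $p'<p$, \eqref{length} gives
$$ \|\gamma\|_y\ \ge\ C^{-1}y^{\,c_{w_+}-c_{w_-}+p'/2+(n-p)/2}
 =C^{-1}y^{\,c_{w_+}-c_{w_-}+(n-k)/2}=C^{-1}y^\beta . $$
Lemma \ref{ode}, with $N_1=0$ and $N_2=N$, completes the proof.
\end{proof}

\end{document}
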